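# Yang–Mills Fields and their Vacua on Finite Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Yang–Mills equation of the universal differential calculus on a set of $N$ points, for every $N$ and every gauge group $U(n_1)\times\dots\times U(n_N)$. Each solution is a direct sum of a null connection and of connections built from orthogonal projections whose sum is a multiple of the identity. We compute the Morse index of every solution, list all local minima of the action and obtain its absolute minimum in closed form. Metastable vacua exist precisely when $N\ge5$. The same bound decides whether continuous families of inequivalent solutions can occur.

## 1 Introduction

One of the early successes of noncommutative geometry was the identification of the Higgs potential with the Yang–Mills action of a two-point space [1]. Its stationary points and its vacuum can be read off from the singular values of a single matrix. With three or more points the action contains cubic terms, which couple noncommuting matrices, and this method is no longer available.

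Dimakis and Müller-Hoissen [2] formulated gauge theory on an arbitrary finite set and evaluated the action for two points. In [3] they derived the action and the field equation for any number of points, and simplified the equation under an additional constraint on the connection. Sitarz [4] found the flat connections on two and three points, but did not determine the other extremal points in the second case. Flat $U(1)$ connections for a smaller calculus on the group $S_3$ were classified by Majid and Raineri [5], and a different $U(1)$ action on $N$ points was studied by Hu [6]. Recently Viña [7] showed that the Yang–Mills connections on a projective module over a finite-dimensional algebra form the zero set of a system of cubic polynomials. He counted their gauge classes for the regular module of a two-dimensional algebra. We know of no classification of the solutions for three or more points.

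The present work gives such a classification for the universal calculus, with no ansatz and no restriction on the ranks. Section 2 writes the action in terms of one Hermitian matrix. In section 3 we show that the field equation forces a splitting of the connection, reminiscent of the splitting on a Riemann surface [8]. The summands are described by *tight fusion frames* [9, 10], that is, by projections with scalar sum.

Section 4 determines the signature of the Hessian at every solution. In section 5 we deduce the complete list of vacua and the exact ground state energy.

Projections with scalar sum were analysed by Kruglyak, Rabanovich and Samoilenko [11] (see also [12]). In section 6 we use their methods to list the irreducible solutions for $N\le4$. For $N\ge5$ we show that the solutions encode all finite-dimensional unitary representations of the modular group. Section 7 summarizes, and an appendix extends section 3 to sets with an arbitrary measure.

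## 2 The Yang–Mills action on a finite set

Let $G=\{1,\dots,N\}$ with $N\ge2$, and let $x_i$ be the characteristic function of the point $i$. In the universal calculus the forms $e_{ij}=x_i\,dx_j$ $(i\ne j)$ and $e_{ijl}=e_{ij}e_{jl}$ are bases of the 1-forms and the 2-forms [2, 3].

We attach to each point a complex Hilbert space $V_i$ of finite dimension $n_i$. A field is a family $\psi_i\in V_i$. A connection is a family of linear maps $U_{ij}:V_j\to V_i$, with covariant derivative
$$D\psi=\sum_{i\ne j}e_{ij}\,(U_{ij}\psi_j-\psi_i).\tag{2.1}$$
For equal ranks this is $d+A$ with $A=\sum e_{ij}(U_{ij}-1)$. We impose the usual condition $A^\dagger=-A$, which reads $U_{ji}=U_{ij}^\dagger$. The $U_{ij}$ need not be unitary or invertible. Gauge transformations act by $U_{ij}\mapsto g_iU_{ij}g_j^{-1}$ with unitary $g_i$.

With the convention $U_{ii}=1$ the curvature is $F=\sum e_{ijl}(U_{ij}U_{jl}-U_{il})$, and the action is [3]
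$$S=\sum_{i,j,l\in G}\|U_{ij}U_{jl}-U_{il}\|^2,\qquad \|B\|^2=\operatorname{tr}B^\dagger B.\tag{2.2}$$
For $N=2$ and equal ranks this is the Higgs potential $2\operatorname{tr}(U_{12}^\dagger U_{12}-1)^2$ of [1, 2]. The action is additive under direct sums of connections. In a summand some of the $V_i$ may vanish, but the sum in (2.2) always runs over all of $G$.

Let $H=\bigoplus V_i$ and $n=\dim H$, and let $P_i$ be the projection onto $V_i$. The block diagonal part of an operator $B$ is $E(B)=\sum P_iBP_i$. We regard $U=(U_{ij})$ as a Hermitian operator on $H$ and set
$$X=U-1,\qquad K=E(X^2)\ge0,\qquad \nu=N-4.\tag{2.3}$$
Thus $X$ is an arbitrary Hermitian operator with $E(X)=0$. We have
$$S=\sum_j\|UP_jU-U\|^2=\operatorname{tr}\big(E(U^2)\big)^2-2\operatorname{tr}U^3+N\operatorname{tr}U^2 .$$
Inserting $E(U^2)=1+K$, $\operatorname{tr}U^2=n+\operatorname{tr}X^2$ and $\operatorname{tr}U^3=n+3\operatorname{tr}X^2+\operatorname{tr}X^3$ gives
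$$S=(N-1)\,n+\nu\operatorname{tr}X^2-2\operatorname{tr}X^3+\operatorname{tr}K^2.\tag{2.4}$$
Variation with respect to the off-diagonal blocks yields the Yang–Mills equation
$$\{K,X\}+\nu X=3\,(X^2-K),\tag{2.5}$$
where the braces denote the anticommutator. We call $X=0$ the *null connection*. It solves (2.5) and is invariant under the whole gauge group.

## 3 Solutions of the Yang–Mills equation

We first show that every solution splits into summands on which $K$ is a multiple of the identity. These summands are identified in section 3.2.

### 3.1 Splitting of a solution

Let us introduce
$$Y=-\tfrac16(2K+\nu),\qquad \Psi=X+Y.\tag{3.1}$$
Equation (2.5) says that $X^2+\{X,Y\}=K$. It is therefore equivalent to
$$\Psi^2=K+Y^2=f(K),\qquad f(\kappa)=\kappa+\tfrac1{36}(2\kappa+\nu)^2.\tag{3.2}$$
Since $\nu\ge-2$, the derivative $f'(\kappa)=1+(2\kappa+\nu)/9$ is positive for $\kappa\ge0$. Hence $K$ is a function of $\Psi^2$ and commutes with $\Psi$. It also commutes with $Y$, so that
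$$[K,X]=0.\tag{3.3}$$
The eigenspaces of $K$ are thus invariant under $X$ and all $P_i$, and the connection is the direct sum of its restrictions to them. On the kernel of $K$ we have $\operatorname{tr}X^2=\operatorname{tr}K=0$, so this summand is null.

### 3.2 Connections from projections

Now suppose that $K=\kappa>0$ on $H$. Then (2.5) becomes
$$3X^2-(2\kappa+\nu)X-3\kappa=0.\tag{3.4}$$
This polynomial has a positive root $\lambda$ and a negative root $-c$, with $\lambda c=\kappa$. Both are eigenvalues of $X$, because $\operatorname{tr}X=0$. The operator $\Gamma=1+X/c$ satisfies
$$\Gamma^2=\alpha\Gamma,\qquad E(\Gamma)=1,\qquad \alpha=1+\lambda/c>1.\tag{3.5}$$

Let $W$ be the range of $\Gamma$ and $u=\Gamma^{1/2}:H\to W$. Then $u^\dagger u=\Gamma$ and $uu^\dagger=\alpha$. The restrictions $u_i$ of $u$ to $V_i$ are isometries, so the $Q_i=u_iu_i^\dagger$ are orthogonal projections on $W$ with
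$$Q_1+\dots+Q_N=\alpha\cdot1.\tag{3.6}$$
A system of $N$ orthogonal projections satisfying (3.6) will be called a *frame with bound* $\alpha$. Some of the $Q_i$ may be zero. Identifying $V_i$ with $Q_iW$, we find
$$V_i=Q_iW,\qquad U_{ij}=c\,Q_i|_{V_j}\quad(i\ne j).\tag{3.7}$$

Conversely, take any frame with $\alpha>1$ and any $c>0$, and define a connection by (3.7). If $u:\bigoplus Q_iW\to W$ is the summation map, then $\Gamma=u^\dagger u$ satisfies $\Gamma^2=\alpha\Gamma$ and $E(\Gamma)=1$, and $X=c(\Gamma-1)$. It follows that
$$X^2=(\alpha-2)\,c\,X+\kappa,\qquad K=\kappa=(\alpha-1)c^2.\tag{3.8}$$
Comparison with (3.4) shows that the Yang–Mills equation holds if and only if
$$2(\alpha-1)c^2-3(\alpha-2)c+N-4=0.\tag{3.9}$$

The two constructions are mutually inverse, up to unitary equivalence of frames and gauge equivalence of connections. They also preserve commutants. If a block diagonal $Z$ commutes with $\Gamma$, then $T=uZu^\dagger/\alpha$ satisfies $Tu=uZ$ and $T^\dagger u=uZ^\dagger$, so it commutes with every $Q_i$. In the other direction, an operator $T$ commuting with every $Q_i$ restricts to the spaces $Q_iW$ and defines such a $Z$.

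Finally, (3.4) gives $\operatorname{tr}X^2=\kappa n$ and $\operatorname{tr}X^3=\frac13(2\kappa+\nu)\kappa n$, which determines the action. We have proved the following.

**Result 1.** *A connection solves the Yang–Mills equation if and only if it is gauge equivalent to a direct sum of a null connection and of connections (3.7) with $\alpha>1$, $c>0$ satisfying (3.9). The summands can be taken to have distinct values of $\kappa=(\alpha-1)c^2$, and are then unique up to equivalence. The action of a solution is*
$$S=(N-1)\,n-\tfrac13\operatorname{tr}K(K-\nu).\tag{3.10}$$

Dividing (3.9) by $\sqrt\kappa$ puts it into the form
$$3\,\tau(\alpha)=2\sqrt\kappa+\frac{\nu}{\sqrt\kappa},\qquad \tau(\alpha)=\frac{\alpha-2}{\sqrt{\alpha-1}}.\tag{3.11}$$
The function $\tau$ is strictly increasing. Hence $\kappa$ determines $\alpha$, and $\alpha$ increases strictly with $\kappa$ in the range $2\kappa>\nu$. The positive roots $c$ of (3.9) are as follows.

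- For $N\le3$ there is one root for every $\alpha>1$.
- For $N=4$ there is one root if $\alpha>2$, and none otherwise.
- For $N\ge5$ there are two roots if $3\tau(\alpha)>\sqrt{8\nu}$, one with $2\kappa>\nu$ and one with $2\kappa<\nu$. At equality they merge into a double root with $2\kappa=\nu$. Otherwise there is none.

*Example.* If $\dim W=1$, each $Q_i$ is $0$ or $1$. The connection lives on a subset $C\subset G$ with $m=\alpha$ elements, and $U_{ij}=c$ for distinct $i,j\in C$. We call it a *clique* of size $m$. The flat connection of rank one is the clique with $m=N$ and $c=1$.

## 4 The second variation

Fix a solution and write $H=H^0\oplus\bigoplus_{a\ge1}H^a$ for the eigenspaces of $K$. Here $\kappa_0=0$, and $H^0$ may be zero. We set
$$n_i^a=\dim(V_i\cap H^a),\qquad n^a=\dim H^a,\qquad d_{ab}=\sum_in_i^an_i^b.$$
For $a\ge1$, let $k_a$ be the dimension of the space $W$ of the corresponding frame, and let $h_a$ be the complex dimension of its commutant.

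By (3.2), on $H^a$ the operators $Y$ and $\Psi^2$ are numbers $y_a$ and $r_a^2=f(\kappa_a)$, where $r_a\ge0$. For $a\ge1$ the eigenvalue $+r_a$ of $\Psi$ has multiplicity $k_a$.

### 4.1 An auxiliary quadratic form

For Hermitian $B$ with $E(B)=0$, the part of $S(X+B)$ quadratic in $B$ is
$$S_2(B)=-6\operatorname{tr}\Psi B^2+\|E\{X,B\}\|^2.\tag{4.1}$$
It is convenient to remove the constraint on $B$. Write an arbitrary Hermitian operator as $M=B+Z$ with $Z=E(M)$, and define
$$q(M)=\operatorname{tr}\Psi M^2+\operatorname{tr}sZ^2,\qquad s=\tfrac32-Y=\tfrac16(2K+N+5)>0.\tag{4.2}$$
Since $\operatorname{tr}\Psi M^2=\operatorname{tr}\Psi B^2+\operatorname{tr}(Z\,E\{X,B\})+\operatorname{tr}YZ^2$, we obtain
$$6\,q(M)=-S_2(B)+\|3Z+E\{X,B\}\|^2.\tag{4.3}$$
Let $n_+(q)$ and $n_0(q)$ be the numbers of positive and null directions of $q$. By (4.3), the Morse index and the nullity of $S_2$ are
$$\operatorname{ind}=n_+(q)-\sum_in_i^2,\qquad \operatorname{null}=n_0(q).\tag{4.4}$$
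The form $q$ is a direct sum of forms on the blocks of $M$ with respect to the $H^a$. The term $\sum n_i^2=\sum_{a,b}d_{ab}$ splits in the same way.

### 4.2 Blocks between different summands

Let $\kappa_a>\kappa_b$, so that $r_a>r_b$ and $y_a<y_b$. For $M:H^b\to H^a$ the corresponding part of $q$ is
$$\langle M,LM\rangle+(s_a+s_b)\|E(M)\|^2,\qquad LM=\Psi_aM+M\Psi_b.\tag{4.5}$$
The eigenvalues of $L$ are of the form $\pm r_a\pm r_b$. Thus $L$ is invertible, and its positive spectral subspace has complex dimension $k_an^b$.

For block diagonal $Z:H^b\to H^a$ put $M_Z=\Psi_aZ-Z\Psi_b$. Then
$$LM_Z=(r_a^2-r_b^2)Z,\qquad E(M_Z)=(y_a-y_b)Z.\tag{4.6}$$
The number $s_a^2-r_a^2=\frac94+\frac\nu2$ does not depend on $a$. Therefore $r_a^2-r_b^2=(s_a+s_b)(y_b-y_a)$, and (4.6) shows that every $M_Z$ lies in the kernel of the form (4.5).

The $M_Z$ form a space of complex dimension $d_{ab}$. The form defined by $L$ is negative definite on it, since
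$$\langle M_Z,LM_Z\rangle=(r_a^2-r_b^2)(y_a-y_b)\|Z\|^2 .$$
By (4.6) its $L$-orthogonal complement is $\ker E$. On $\ker E$ the form of $L$ is thus nondegenerate with $k_an^b$ positive directions, and there it agrees with (4.5).

Counting real dimensions, this block contributes $2k_an^b-2d_{ab}$ to the index and $2d_{ab}$ to the nullity.

### 4.3 Blocks within one summand

On the null summand $S_2(B)=\nu\operatorname{tr}B^2$, on a space of real dimension
$$\Delta=(n^0)^2-d_{00}.\tag{4.7}$$

Now let $a\ge1$. In the rest of this calculation we drop the index $a$ and write $d=d_{aa}$. We have $\Psi=r(\Pi-\Pi')$, where $\Pi=\Gamma/\alpha$ and $\Pi'=1-\Pi$ are projections and $E(\Pi)=t=1/\alpha$. In particular $y=r(2t-1)$.

Split $M=M_e+M_o$ into the parts commuting and anticommuting with $\Psi$, called even and odd. Then
$$q(M)=r\|\Pi M_e\|^2-r\|\Pi'M_e\|^2+s\|E(M_e)+E(M_o)\|^2.\tag{4.8}$$
The Hermitian block diagonal operators form a space $\mathcal Z_0\oplus\mathcal Z_1$. Here $\mathcal Z_0$ consists of the even ones and has real dimension $h$, and $\mathcal Z_1$ is its orthogonal complement, of dimension $d-h$.

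A block diagonal operator is orthogonal to all $E(M_o)$ exactly when it is even. Hence $E$ maps the odd operators onto $\mathcal Z_1$. A linear shift of $M_o$ therefore removes the $\mathcal Z_1$ component of $E(M_e)$ from (4.8) and decouples the two parts. The odd part, $s\|E(M_o)\|^2$, has $d-h$ positive directions and $2k(n-k)-(d-h)$ null directions. The even part is
$$q_e=r\|\Pi M_e\|^2-r\|\Pi'M_e\|^2+s\|E_0(M_e)\|^2,$$
where $E_0$ is the orthogonal projection onto $\mathcal Z_0$.

Consider the subspace of operators $Z\Pi+Z'\Pi'$ with $Z,Z'\in\mathcal Z_0$. It has dimension $2h$, because $\|Z\Pi\|^2=t\|Z\|^2$ and $\|Z'\Pi'\|^2=(1-t)\|Z'\|^2$. Its orthogonal complement among the even operators lies in $\ker E_0$ and is $q_e$-orthogonal to it. On this complement $q_e$ is nondegenerate with $k^2-h$ positive directions. On the subspace itself,
$$q_e=rt\|Z\|^2-r(1-t)\|Z'\|^2+s\|tZ+(1-t)Z'\|^2.$$
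This is a sum of $h$ copies of one form in two real variables. Its first diagonal entry is positive, and its determinant is
$$-t(1-t)(r^2+sy)=\tfrac14\,t(1-t)(\nu-2\kappa).\tag{4.9}$$
We thus find $h$ positive directions, and $h$ further directions with the sign of $\nu-2\kappa$.

We add up the blocks and use (4.4). The gauge orbit has dimension $\sum_{a,b}d_{ab}-d_{00}-\sum_{a\ge1}h_a$, which we subtract from the nullity. Let $[\,\cdot\,]$ be $1$ if the enclosed condition holds and $0$ otherwise.

**Result 2.** *The Morse index of a solution is*
$$\operatorname{ind}=[N\le3]\,\Delta+\sum_{a\ge1}\Big(k_a^2-h_a+[2\kappa_a<\nu]\,h_a\Big)+2\sum_{\kappa_a>\kappa_b}\sum_i(k_a-n_i^a)\,n_i^b,\tag{4.10}$$
*where $b=0$ is included in the last sum. The nullity of the Hessian exceeds the dimension of the gauge orbit by*
$$[N=4]\,\Delta+\sum_{a\ge1}\Big(2h_a-2k_a^2+2\sum_in_i^a(k_a-n_i^a)+[2\kappa_a=\nu]\,h_a\Big).\tag{4.11}$$

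## 5 Vacua

By a *vacuum* we mean a gauge class of local minima of $S$. In this section the points are numbered so that $n_1\ge\dots\ge n_N\ge1$.

### 5.1 Local minima

Let $m_*$ be the least integer $m\ge2$ with
$$9(m-2)^2>8(N-4)(m-1).\tag{5.1}$$
Then $m_*=2$ for $N=2$, and $m_*\le N-1$ for $N\ge3$, with equality exactly for $N\le12$. By section 3, a clique of size $m$ admits a solution with $2\kappa>\nu$ if and only if $m\ge m_*$. That solution is
$$c_m=\frac{3(m-2)+\sqrt{9(m-2)^2-8(N-4)(m-1)}}{4(m-1)},\tag{5.2}$$
and the value $\kappa(m)=(m-1)c_m^2$ increases strictly with $m$.

For $p\ge1$ let $C_p=\{i:n_i\ge p\}$ and $m_p=|C_p|$. We have $m_p\ge m_*$ precisely when $p\le n_{m_*}$. For $0\le\ell\le n_{m_*}$, let $X^{(\ell)}$ be the direct sum of the cliques $C_1,\dots,C_\ell$, with the values (5.2), and of a null connection on the remaining dimensions. Thus $U_{ij}$ is the rectangular diagonal matrix with diagonal
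$$(c_{m_1},\dots,c_{m_\ell},0,0,\dots),\tag{5.3}$$
cut off after $\min(n_i,n_j)$ entries. These solutions are pairwise inequivalent, since their operators $K$ have different ranks.

We claim that every local minimum is equivalent to some $X^{(\ell)}$. All terms in (4.10) are nonnegative, so they vanish at a local minimum. The condition $h_a=k_a^2$ means that each $Q_i$ is $0$ or $1$. The summand $H^a$ therefore consists of $k_a$ copies of one clique $C^a$, and $2\kappa_a\ge\nu$.

Equality is excluded. If we vary $c$ in this summand, the derivative of $S$ is a positive multiple of the left side of (3.9). At a double root it does not change sign.

The last sum in (4.10) vanishes only if $H^b$ is supported in $C^a$ whenever $\kappa_a>\kappa_b$. Listed with multiplicity, the cliques thus form a chain $D_1\supset\dots\supset D_\ell$, and the null summand is supported in $D_\ell$ if $\ell\geq 1$. Counting dimensions at the point $i$ shows that $i\in D_p$ if and only if $n_i\ge p$. Hence $D_p=C_p$, which proves the claim.

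Let $N\ge5$. At each $X^{(\ell)}$ both (4.10) and (4.11) vanish. The Hessian is then positive definite on a slice transversal to the gauge orbit, so $X^{(\ell)}$ is a local minimum.

Let $N\le4$ and $\ell<n_{m_*}$. The null summand of $X^{(\ell)}$ is then supported on at least $m_*$ points. For $N\le3$ this gives $\Delta>0$ and a positive index. For $N=4$ we insert into the null summand a clique of size three with small $c>0$, which changes $S$ by $-12c^3+O(c^4)$. In neither case is $X^{(\ell)}$ a local minimum. On the other hand $S$ attains its infimum, because $\operatorname{tr}K^2\ge(\operatorname{tr}X^2)^2/n$ in (2.4). The only remaining candidate, $\ell=n_{m_*}$, is therefore the absolute minimum.

### 5.2 The ground state

By (3.10),
$$S(X^{(\ell)})=(N-1)\,n-\sum_{p=1}^{\ell}g_{m_p},\qquad g_m=\tfrac m3\,\kappa(m)\big(\kappa(m)-\nu\big).\tag{5.4}$$
In particular $g_N=N(N-1)$.

Let $N\ge5$, so that $m_*\ge3$. According to (3.11), $\kappa(m)-\nu$ has the same sign as
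$$\tau(m)^2-\nu=m-N+1+\frac1{m-1}.$$
Hence $g_m>0$ for $m\ge N-1$, and $g_m<0$ for $m_*\le m\le N-2$. The expression (5.4) is thus smallest exactly at $\ell=n_{N-1}$. This is also the value found above for $N=3,4$.

**Result 3.** *For $N\le4$ there is exactly one vacuum. For $N\ge5$ there are exactly $n_{m_*}+1$ vacua, namely the $X^{(\ell)}$, with energies (5.4). The absolute minimum is always unique up to gauge transformations. For $N\ge3$ it is attained at $\ell=n_{N-1}$ and equals*
$$S_{\min}=(N-1)\sum_{i=1}^N(n_i-n_N)-g_{N-1}\,(n_{N-1}-n_N).\tag{5.5}$$
*For $N=2$ it is attained at $\ell=n_2$ and equals $n_1-n_2$.*

For $N=3,4,5$ one finds $g_{N-1}=\frac12,\ \frac{81}{64},\ 1+\frac2{\sqrt3}$, respectively. For $N\ge3$ the ground state leaves unbroken the group
$$U(n_N)\times U(n_{N-1}-n_N)\times\prod_{i\le N-2}U(n_i-n_{N-1}).$$

*Example.* Take the $U(d)$ gauge theory of [2], in which all $n_i=d$. For $N\le4$ the flat connection is the only vacuum. For $N\ge5$ there are $d+1$ vacua, labelled by $\ell=0,\dots,d$. They have energies $(d-\ell)N(N-1)$ and unbroken groups $U(\ell)\times U(d-\ell)^N$. In particular, the fully symmetric configuration becomes metastable at $N=5$.

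## 6 Irreducible solutions

A solution is *irreducible* if it is not a nontrivial direct sum. By Result 1, it is then either a one-dimensional null connection at a single point, or it comes from an irreducible frame.

We use two standard operations on frames [11, 10].

- The *complement* replaces $Q_i$ by $1-Q_i$ and sends $\alpha$ to $N-\alpha$.
- The *Naimark dual*, defined for $\alpha>1$, replaces $\Gamma$ by $(\alpha-\Gamma)/(\alpha-1)$. It keeps the ranks $n_i$, multiplies $\dim W$ by $\alpha-1$, and sends $\alpha$ to $\alpha/(\alpha-1)$.

Both are involutions on equivalence classes, and both preserve commutants. The statements about frames in this section are known [11, 12]. We include the short arguments in order to combine them with (3.9).

There is one irreducible frame with $\alpha=0$, and there is no frame with $0<\alpha<1$. For $\alpha=1$ the $Q_i$ are mutually orthogonal, which gives $N$ irreducible frames. Taking complements, there is one irreducible frame with $\alpha=N$, there are $N$ with $\alpha=N-1$, and there is none in between. All of these have $\dim W=1$.

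### 6.1 The case $N\le4$

For $N=2$ the only bound larger than one is $\alpha=2$.

For $N=3$ the interval $2<\alpha<3$ is excluded. Naimark duality then excludes $1<\alpha<\frac32$ and $\frac32<\alpha<2$. There remain the flat connection, three cliques of size two, and the frame dual to $\alpha=3$. The last has $\alpha=\frac32$ and $c=\frac12$. It consists of three lines in a plane at angles of $120^\circ$, and its Morse index is $3$.

For $N=4$ we need $\alpha>2$. Write $\alpha=2+2/j$ with real $j\ge1$. If $j>2$, the complement followed by the Naimark dual replaces $j$ by $j-2$ and multiplies $\dim W$ by $(j-2)/j$. Iteration ends with $\alpha\ge3$, hence with $j=1$ or $j=2$. So $j$ is an integer, and the steps can be reversed.

For odd $j$ we obtain one irreducible frame, with $\dim W=j$. By uniqueness its four ranks are equal, and therefore $n_i=(j+1)/2$. For even $j$ we obtain four irreducible frames, with $\dim W=j/2$ and odd total rank $n=j+1$. In both cases (3.9) gives $c=3/(j+2)$.

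### 6.2 The case $N\ge5$

Take a finite-dimensional unitary representation of $PSL(2,\mathbb Z)=\mathbb Z_2*\mathbb Z_3$. The spectral projections of the two generators are five projections with sum $2$. Adding $N-5$ zero projections gives a frame with $\alpha=2$.

The Naimark dual followed by the complement sends $\alpha$ to $\phi(\alpha)=N-\alpha/(\alpha-1)$. Let $\beta>2$ be the larger root of $\beta^2-N\beta+N=0$. The map $\phi$ is increasing, fixes $\beta$, and satisfies $\phi(\alpha)>\alpha$ for $2\le\alpha<\beta$. The iterates of $2$ therefore converge to $\beta$.

Since $3\tau(\beta)=3\sqrt\nu>\sqrt{8\nu}$, equation (3.9) has positive roots after a number of steps that depends only on $N$. Choosing one of these roots, we obtain a solution from each representation. This assignment is injective on equivalence classes and preserves irreducibility.

The two-dimensional irreducible representations contain a continuous family with fixed multiplicities, parametrized by the angle between eigenlines of the two generators. It yields a continuous family of solutions with fixed ranks.

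**Result 4.** *For $N=2$ and $N=3$ there are, over all ranks, exactly three and eight irreducible solutions, respectively. For $N=4$ there are infinitely many, but only finitely many for given ranks. The $U(d)$ theory on four points has exactly one irreducible solution for each $d$, and its Morse index is $4d(d-1)$. For every $N\ge5$ the classes of finite-dimensional irreducible unitary representations of the modular group embed into the classes of irreducible solutions, and continuous families with fixed ranks occur.*

*Example.* For $N=5$ two steps suffice, $2\mapsto3\mapsto\frac72$. Frames with ranks $(1,1,1,1,0)$ in $\mathbb C^2$ become frames with ranks $(3,3,3,3,2)$ in $\mathbb C^4$. The roots of (3.9) are $c=\frac12$ and $c=\frac25$. The irreducible solutions obtained in this way have Morse indices $15$ and $16$, respectively, and each has two zero modes beyond the gauge directions.

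## 7 Conclusions

The Yang–Mills equation of the universal calculus reduces, on any finite set, to the linear relation (3.6) among projections and the scalar equation (3.9). This extends the solution of the two-point model to arbitrary $N$ and arbitrary ranks. The stable solutions are all diagonal in a suitable gauge, so the vacua can be enumerated even for $N\ge5$, where the unstable solutions are as rich as the representation theory of the modular group.

Our arguments rely on every pair of points being linked. For the reduced calculi of [2, 3], the relations among 2-forms change the action, and (3.2) need not hold. We make no claim about those calculi. The equal weights in (2.2) are not essential for the classification of solutions, as the appendix shows, but we have determined the indices and vacua only for equal weights.

## A Finite sets with a measure

Let $\mu_i>0$ be weights with sum $|\mu|$, and consider
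$$S_\mu=\sum_{i,j,l}\mu_i\mu_j\mu_l\,\|U_{ij}U_{jl}-U_{il}\|^2 .$$
We now put $X_{ij}=\sqrt{\mu_i\mu_j}\,U_{ij}$ for $i\neq j$, together with $K=E(X^2)$, $\mu=\sum\mu_iP_i$ and $\nu=|\mu|-4\mu$. The calculation of section 2, with $\mu+X$ in place of $U$, gives
$$S_\mu=\operatorname{tr}\mu^2(|\mu|-\mu)+\operatorname{tr}\nu K-2\operatorname{tr}X^3+\operatorname{tr}\mu^{-1}K^2.\tag{A.1}$$
With $Y=-\frac16(2\mu^{-1}K+\nu)$ and $\Psi=X+Y$, the field equation is again
$$\Psi^2=K+Y^2.\tag{A.2}$$
The right side is block diagonal and commutes with $\Psi$ and $Y$, hence with $X$. The solution therefore splits along its eigenspaces. On the kernel we have $K=0$ and $X=0$.

Consider an eigenvalue $r^2$ with $r>0$. On its eigenspace, eliminating $K$ gives $Y^2-3\mu Y-\frac12\mu\nu=r^2$. Since $K\ge0$ implies $Y<\frac32\mu$, the restriction of $Y$ to $V_i$ is the smaller root,
$$y_i(r)=\tfrac32\mu_i-\sqrt{r^2+\tfrac14\mu_i^2+\tfrac12|\mu|\mu_i}\,.\tag{A.3}$$
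Hence $\Pi=\frac12(1+\Psi/r)$ is an orthogonal projection with scalar diagonal blocks, and
$$P_i\Pi P_i=\tfrac12\Big(1+\frac{y_i(r)}r\Big)P_i,\qquad X=2r\big(\Pi-E(\Pi)\big).\tag{A.4}$$

Conversely, let $\Pi$ be any orthogonal projection with these diagonal blocks. Define $X$ by (A.4) and put $y=\sum y_i(r)P_i$. Then $(X+y)^2=r^2$, so that $K=r^2-y^2$. The quadratic equation for $y$ now gives $Y=y$, and (A.2) holds.

For an arbitrary measure, the solutions are thus exactly the direct sums of a null connection and of connections (A.4).
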